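\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\sSet}{\mathcal{S}\mathrm{et}_{\Delta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\sk}{sk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Categorical fibrations over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fibrations of the Joyal model structure are exactly the retracts of transfinite towers of pullbacks of isofibrations between $\infty$-categories. The length of these towers cannot be bounded, and recognizing a fibration is $\Pi^1_1$-complete already for inclusions of finite $3$-dimensional simplicial sets. The description rests on a convergence theorem for adjunctions, which also gives a convergent long localization tower for every homology theory.
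\end{abstract}
\maketitle

\section{Introduction}

Recall (see \cite{HTT}) that a map of simplicial sets is a {\em categorical fibration} if it is a fibration in the Joyal model structure. This means that it has the right lifting property against every {\em acyclic cofibration}, that is, every monomorphism which is a categorical equivalence. Over an $\infty$-category these maps are identified by a basic theorem of Joyal (see Corollary 2.4.6.5 of \cite{HTT}).

\begin{theorem}[Joyal]\label{thm:joyal}
Let $S$ be an $\infty$-category. A map $X\to S$ is a categorical fibration if and only if it is an inner fibration and the functor $\h X\to \h S$ between homotopy categories lifts isomorphisms.
\end{theorem}

We reserve the word {\em isofibration} for such maps between $\infty$-categories. Inner fibrations over a general base can be handled one simplex at a time, as in \cite{S1}. Categorical fibrations over a general base are much less accessible. The problem of describing them is raised in the introduction to \cite{S2}, and Campbell \cite{Ca} has shown that the criterion of Theorem~\ref{thm:joyal} fails for them.

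Our first theorem describes all categorical fibrations in terms of isofibrations. An {\em isofibration tower of length $\lambda$} is an inverse system $(W_\gamma)_{\gamma\leq\lambda}$ of simplicial sets, indexed by ordinals, such that each $W_{\gamma+1}\to W_\gamma$ is a pullback of an isofibration, and $W_\gamma=\lim_{\beta<\gamma}W_\beta$ for each limit ordinal $\gamma$. Its {\em composite} is the map $W_\lambda\to W_0$.

\begin{theorem}\label{thm:A}
Every map of simplicial sets factors as an acyclic cofibration followed by the composite of an isofibration tower. A map is a categorical fibration if and only if it is a retract of such a composite.
\end{theorem}

It was known that the isofibrations detect acyclic cofibrations among monomorphisms by a lifting property (see \cite{JT}). Theorem~\ref{thm:A} does not follow formally from this, because simplicial sets do not admit a dual small object argument; compare the distinction between fibrant generation and Postnikov presentations in \cite{BH}. In the Kan--Quillen model structure towers of length one suffice, since every Kan fibration is pulled back from one between Kan complexes \cite{KL}. The Joyal model structure is at the other extreme.

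\begin{theorem}\label{thm:B}
For every ordinal $\alpha$ there is a categorical fibration which is not a retract of the composite of any isofibration tower of length at most $\alpha$.
\end{theorem}

One might still hope for a test which, like Theorem~\ref{thm:joyal}, quantifies only over finite configurations of simplices. We rule this out by determining the exact complexity of the problem. A simplicial set is {\em finite} if it has finitely many non-degenerate simplices, so that maps between finite simplicial sets can be coded by natural numbers. A set of natural numbers is $\Pi^1_1$ if it is defined by a universal quantifier over subsets of $\NN$ followed by an arithmetical formula. It is {\em $\Pi^1_1$-complete} if in addition every $\Pi^1_1$ set is its preimage under some computable function (see \cite{Ro}).

\begin{theorem}\label{thm:C}
The set of categorical fibrations between finite simplicial sets is $\Pi^1_1$-complete. This remains true if we consider only inclusions of simplicial sets of dimension at most $3$ which are bijective on vertices and satisfy the criterion of Theorem~\ref{thm:joyal}.
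\end{theorem}

\begin{theorem}\label{thm:D}
In the standard Borel space of maps between countable simplicial sets, the categorical fibrations form a complete coanalytic set. In particular they do not form a Borel set.
\end{theorem}

By contrast, being an inner fibration and being a categorical equivalence are arithmetical conditions.

All four theorems depend on a general result about adjunctions. Let $L\colon\cC\rightleftarrows\cD\colon R$ be an adjunction between presentable $\infty$-categories. A morphism of $\cC$ is an {\em $L$-equivalence} if $L$ inverts it. An object $Y$ is {\em $L$-local} if $\Map(-,Y)$ inverts all $L$-equivalences. A {\em long tower} for $X\in\cC$ is an inverse system of objects $i_\gamma\colon X\to X_\gamma$ of $\cC_{X/}$, indexed by all ordinals, in which $X_0$ is final,
\[
X_{\gamma+1}\simeq X_\gamma\times_{RLX_\gamma}RLX,
\qquad\text{and}\qquad
X_\lambda\simeq\lim_{\gamma<\lambda}X_\gamma\ \text{ for limit ordinals }\lambda .
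\]
The pullback is formed using the unit of the adjunction and the map $RL(i_\gamma)$. Long towers exist by transfinite recursion, and all the $X_\gamma$ are $L$-local.

\begin{theorem}\label{thm:E}
In every long tower, $i_\gamma$ is an $L$-equivalence for all sufficiently large $\gamma$. Consequently the $L$-local objects form the smallest class which contains the image of $R$ and is closed under small limits.
\end{theorem}

No large cardinal axiom is used. The construction is modelled on the long tower of Dror and Dwyer \cite{DD}, which converges to Bousfield's localization \cite{Bo} of a space at ordinary homology. Towers for other homology theories were studied by Casacuberta and Frei \cite{CF} and by Dror Farjoun \cite{DF}. Yanovski \cite{Y} treats the dual situation, with colimits in place of limits; this does not dualize, as $\cC^{\mathrm{op}}$ is rarely presentable. We know of no earlier proof of convergence for a general homology theory.

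Section~\ref{sec:towers} contains the proof of Theorem~\ref{thm:E}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:structure}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:recognition}. Unexplained notation is that of \cite{HTT}.

\section{Long towers}\label{sec:towers}

We begin with some language for lifting problems in an $\infty$-category $\cC$. We call the objects of $\Fun(\Delta^1,\cC)$ {\em arrows} and its morphisms {\em squares}. Given arrows $u\colon A\to B$ and $v\colon Y\to Z$ and a square $u\to v$, the space $\Fill(u\to v)$ of diagonal fillers is the corresponding fiber of
\[
\Map(B,Y)\simeq\Map(\id_B,v)\to\Map(u,v).
\]
The square is {\em solvable} if this space is non-empty. The map $u\to\id_B$ is universal among maps from $u$ to invertible arrows. Hence a square is solvable exactly when it factors, up to homotopy, through an invertible arrow. In particular a composite of squares is solvable as soon as one of its factors is.

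\begin{lemma}\label{lem:sequence}
If every square in a sequence $u_0\to u_1\to\cdots$ in a presentable $\infty$-category is solvable, then the colimit of the sequence is an invertible arrow. The same holds for the limit of a sequence $\cdots\to u_1\to u_0$ of solvable squares.
\end{lemma}

\begin{proof}
A sequence can be specified by its successive maps, and is determined up to equivalence by their homotopy classes. We may therefore insert an invertible arrow between each pair of consecutive terms. The old terms and the new terms both form cofinal subsequences, and invertible arrows are closed under limits and colimits.
\end{proof}

Now fix an adjunction as in Theorem~\ref{thm:E}. Choose a regular cardinal $\kappa$ such that $\cC$ is $\kappa$-compactly generated and $R$ preserves $\kappa$-filtered colimits. Then $L$ preserves $\kappa$-compact objects. Call an arrow {\em small} if its source and target are $\kappa$-compact. Small arrows are $\kappa$-compact objects of the $\infty$-category of arrows, and every arrow of $\cC$ is a $\kappa$-filtered colimit of small ones (Propositions 5.3.4.13 and 5.3.5.15 of \cite{HTT}). Call a square {\em $L$-solvable} if its image under $L$ is solvable.

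\begin{lemma}\label{lem:compact}
If $u$ is small, then every $L$-solvable square $u\to v$ factors as $u\to u'\to v$, where $u'$ is small and $u\to u'$ is $L$-solvable.
\end{lemma}

\begin{proof}
Write $v$ as a $\kappa$-filtered colimit of small arrows $v_j$, and lift $u\to v$ to some $v_j$. Let $B$ be the target of $u$. By hypothesis $Lu\to Lv$ factors through $Lu\to\id_{LB}$. Both $Lu$ and $\id_{LB}$ are $\kappa$-compact, and $Lv$ is the colimit of the $Lv_j$. So $Lu\to Lv_k$ factors through $\id_{LB}$ at some later stage $k$. Take $u'=v_k$.
\end{proof}

A square $v\to v'$ is {\em phantom} if its composite with every square $u\to v$ having $u$ small is solvable. A composite is phantom as soon as one of its factors is. A square is {\em infinitely phantom} if, for every $n\geq1$, it is a composite of $n$ phantom squares. The next result is an unstable, relative form of a theorem of Christensen \cite{Ch} about ideals in triangulated categories, and the idea of its proof comes from there.

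\begin{proposition}\label{prop:phantom}
The composite of two infinitely phantom squares $v\to v'\to v''$ is solvable.
\end{proposition}

\begin{proof}
Say that an arrow is {\em $n$-cellular} if it is a composite of $n$ maps, each of which is a pushout of a coproduct of small arrows. We make three observations.

(a) {\em If $u$ is $n$-cellular, then any square $u\to w_0$ becomes solvable when followed by phantom squares $w_0\to w_1\to\cdots\to w_n$.} For $n=1$, the space $\Fill(u\to w_1)$ is a product of spaces of fillers for small arrows, and each factor is non-empty. For $n>1$, write $u=u''u'$, where $u'\colon A\to A'$ is $1$-cellular and $u''$ is $(n-1)$-cellular. The square $u'\to u\to w_1$ is solvable, so $u\to w_1$ factors through the pushout $u\sqcup_{u'}\id_{A'}\simeq u''$. Now use induction.

(b) {\em If $u\colon A\to B$ is $n$-cellular, then so is the fold map $\nabla u\colon B\sqcup_AB\to B$.} Let $A=B_0\to\cdots\to B_n=B$ be the given factorization. Then $\nabla u$ is the composite of the maps $B\sqcup_{B_k}B\to B\sqcup_{B_{k+1}}B$. Each of these is a pushout of a coproduct of fold maps of small arrows, and such fold maps are small.

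(c) {\em Every arrow $A\to B$ is the colimit of a sequence of $n$-cellular arrows $A\to B_n$, $n\geq1$.} Regard $\cC$ as a localization of the $\infty$-category of presheaves on its $\kappa$-compact objects. In presheaves, apply the small object argument to the maps $S^{m-1}\times K\to K$, where $m\geq0$ and $K$ is representable. These are maps between compact presheaves, so the argument ends after $\omega$ steps, and a map which lifts against all of them is an equivalence. The localization functor preserves colimits and takes these maps to small arrows. This proves (c).

Write $v$ as the colimit of arrows $u_n$ as in (c). By (a) we can choose points $s_n\in\Fill(u_n\to v')$. The point $s_n$ and the restriction of $s_{n+1}$ determine a square $\nabla u_n\to v'$, whose fillers are the paths between these two points. By (a) and (b), the square $\nabla u_n\to v''$ is solvable. So the images of the two points in $\Fill(u_n\to v'')$ are joined by a path. These images and paths define a point of
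\[
\lim_n\Fill(u_n\to v'')\simeq\Fill(v\to v'').\qedhere
\]
\end{proof}

We regard a long tower as an inverse system of arrows $i_\gamma$. Phantom squares arise in it for the following reason.

\begin{proposition}\label{prop:stabilize}
Suppose that $X$ is $L$-local. For every ordinal $\beta$ there is an $\alpha>\beta$ such that $i_\alpha\to i_\beta$ is phantom.
\end{proposition}

\begin{proof}
Each square $i_{\gamma+1}\to i_\gamma$ is $L$-solvable. Indeed, by construction its composite with the unit $i_\gamma\to RLi_\gamma$ factors through the image under $R$ of $\id_{LX}\to Li_\gamma$. By adjunction, $Li_{\gamma+1}\to Li_\gamma$ factors through $\id_{LX}$.

Choose a set of representatives for the equivalence classes of small arrows. For $\gamma>\beta$, let $P_\gamma$ be the set of pairs $(u,\phi)$, where $u$ is such a representative and $\phi\colon u\to i_\beta$ is a homotopy class of squares which factors through $i_\gamma\to i_\beta$. These sets decrease as $\gamma$ increases. Hence $P_\alpha=P_{\alpha+1}$ for some $\alpha>\beta$.

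Let $(u_0,\phi_0)\in P_\alpha$. We must show that $\phi_0$ is solvable. It factors as
\[
u_0\to i_{\alpha+1}\to i_\alpha\to i_\beta,
\]
and $u_0\to i_\alpha$ is $L$-solvable. Lemma~\ref{lem:compact} gives $(u_1,\phi_1)\in P_\alpha$ and an $L$-solvable square $u_0\to u_1$ whose composite with $\phi_1$ is $\phi_0$. Repeating this, we obtain a sequence $u_0\to u_1\to\cdots$ of $L$-solvable squares with compatible homotopy classes $\phi_n$. After choosing homotopies, we see that $\phi_0$ factors through the colimit $u_\infty$. By Lemma~\ref{lem:sequence}, $u_\infty$ is an $L$-equivalence. The source and target of $i_\beta$ are $L$-local, so $u_\infty\to i_\beta$ is solvable. Hence so is $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Suppose first that $X$ is $L$-local. Given $\beta$, apply Proposition~\ref{prop:stabilize} countably many times and take the supremum of the resulting ordinals. This gives $\beta'>\beta$ such that $i_{\beta'}\to i_\beta$ is infinitely phantom. Doing this twice, we obtain from Proposition~\ref{prop:phantom} an ordinal $\beta''>\beta$ such that $i_{\beta''}\to i_\beta$ is solvable. We can therefore choose $\beta_0<\beta_1<\cdots$ with every $i_{\beta_{n+1}}\to i_{\beta_n}$ solvable. For $\lambda=\sup\beta_n$, the arrow $i_\lambda\simeq\lim_n i_{\beta_n}$ is invertible by Lemma~\ref{lem:sequence}.

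In general there is an $L$-equivalence $X\to X'$ with $X'$ $L$-local (Propositions 5.5.4.15 and 5.5.4.16 of \cite{HTT}). The $X_\gamma$ are $L$-local, so the tower lifts to $\cC_{X'/}$. Since $RLX\simeq RLX'$, the lift is a long tower for $X'$. Thus $i_\lambda$ is an $L$-equivalence for some $\lambda$. Then $RL(i_\lambda)$ is invertible, and by induction the tower is constant from $\lambda$ on.

The $L$-local objects contain the image of $R$ and are closed under limits. Conversely, an $L$-local object $X$ is equivalent to some $X_\lambda$, which is built from the image of $R$ by limits.
\end{proof}

\begin{corollary}
Let $E$ be a spectrum. For every space $X$, the long tower associated to the functor $E\wedge\Sigma^\infty_+(-)$ from spaces to spectra converges to the $E_*$-localization of $X$. If $E$ is an associative ring spectrum, then the $E_*$-local spaces form the smallest class which is closed under homotopy limits and contains $\Omega^\infty M$ for every left $E$-module $M$.
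\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:E} to $L=E\wedge\Sigma^\infty_+(-)$, with values in spectra and in left $E$-modules respectively. In both cases the $L$-equivalences are the $E_*$-isomorphisms.
\end{proof}

\section{Structure of categorical fibrations}\label{sec:structure}

We use three standard facts (see Section 1.3.4 of \cite{HA} and Chapter 7 of \cite{Ci}). A combinatorial model category presents a presentable $\infty$-category. Homotopy limits compute limits in that $\infty$-category. A Quillen adjunction induces an adjunction whose unit is the derived unit.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $p\colon X\to S$ be any map. Choose an inner anodyne map $S\to S'$ with $S'$ an $\infty$-category. We construct an isofibration tower with compatible maps $i_\gamma\colon X\to X_\gamma$, starting from $X_0=S$ and $i_0=p$, and taking limits at limit ordinals. Given $i_\gamma$, choose successively factorizations
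\[
X_\gamma\to Y_\gamma\to S',\qquad X\to Z_\gamma\to Y_\gamma
\]
of the evident maps, each as an acyclic cofibration followed by an isofibration. Put $X_{\gamma+1}=X_\gamma\times_{Y_\gamma}Z_\gamma$.

Give $(\sSet)_{/S}$ and $(\sSet)_{/S'}$ the model structures induced by the Joyal model structure. Composition with $S\to S'$ and pullback along it form a Quillen adjunction. Let $L\colon\cC\rightleftarrows\cD\colon R$ be the induced adjunction. The left Quillen functor preserves and reflects weak equivalences, so the maps over $S$ which are $L$-equivalences are exactly the categorical equivalences.

The map $Z_\gamma\to Y_\gamma$ is a fibrant replacement of $i_\gamma$ over $S'$. Hence $S\times_{S'}Z_\gamma\to S\times_{S'}Y_\gamma$ represents $RL(i_\gamma)$. This is a fibration between fibrant objects of $(\sSet)_{/S}$, and $X_{\gamma+1}$ is its pullback to the fibrant object $X_\gamma$ along the derived unit. That pullback is therefore a homotopy pullback. Similarly the limits at limit ordinals are homotopy limits, being limits of continuous towers of fibrations between fibrant objects. So our tower represents a long tower for $X$ in $\cC$.

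By Theorem~\ref{thm:E}, $i_\lambda$ is a categorical equivalence for some $\lambda\geq1$. It is a monomorphism because the monomorphism $X\to Z_0$ factors through it. This proves the first statement. If $p$ is a categorical fibration, then lifting $i_\lambda$ against $p$ exhibits $p$ as a retract of $X_\lambda\to S$. Conversely, fibrations are closed under pullbacks, composites of towers and retracts.
\end{proof}

The same argument shows that in any combinatorial model category every map factors as a weak equivalence followed by the composite of a tower of pullbacks of fibrations between fibrant objects.

We next set up a supply of examples. For a map $M\to D$ of simplicial sets, let
\[
K(M)=D\sqcup_M(M\star\Delta^0),
\]
and write $\infty$ for the cone point. Thus
\begin{equation}\label{eq:simplices}
K(M)_n=D_n\sqcup\{\infty\}\sqcup M_0\sqcup\cdots\sqcup M_{n-1}.
\end{equation}
A map $M\to N$ over $D$ is a contravariant equivalence exactly when $K(M)\to K(N)$ is a categorical equivalence (this is the dual of Definition 2.1.4.5 of \cite{HTT}).

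Let $f\colon C\to D$ be a map, and let $C^0\subset C$ be a {\em sieve}, that is, the fiber over $0$ of some map $C\to\Delta^1$. We study the inclusion
\[
p\colon K(C^0)\to K(C).
\]
Campbell's example \cite{Ca} is the case $C=\Delta^1$, $C^0=\{0\}$, $D=\Delta^0$. The map $p$ is bijective on vertices. A simplex of $K(C)$ lies in $K(C^0)$ as soon as its spine does, so $p$ is an inner fibration. The non-identity isomorphisms of both homotopy categories are those of $\h D$. Hence $p$ always satisfies the criterion of Theorem~\ref{thm:joyal}.

Write $f_!\dashv f^*$ for the adjunction between presheaves of sets on $\h C$ and on $\h D$. A presheaf is {\em supported on $C^0$} if it is empty at all other vertices.

\begin{proposition}\label{prop:yes}
Suppose that whenever $M\to N$ is a map of presheaves of sets on $\h C$ which is inverted by $f_!$, and $M$ is supported on $C^0$, then $N$ is supported on $C^0$. Then $p$ is a categorical fibration.
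\end{proposition}

\begin{proof}
For a presheaf $V$ on $\h C$, let $C_V\to C$ be the pullback of its category of elements. Call $V$ {\em good} if $K(C_V)\to K(C)$ has the unique right lifting property against all acyclic cofibrations. By \eqref{eq:simplices}, the set of simplices of $K(C_V)$ over a given simplex of $K(C)$ is either a point or a value $V(c)$, naturally in $V$. So $V\mapsto K(C_V)$ preserves limits as a functor to $(\sSet)_{/K(C)}$. Hence good presheaves are closed under limits.

Let $W$ be a presheaf on $\h D$. Form a category $E$ by adjoining to $\h D$ an object $\infty$ with $E(d,\infty)=W(d)$ and with no non-identity maps out of $\infty$. Then $K(C_{f^*W})\to K(C)$ is a pullback of the nerve of $E\to\h D\star[0]$. This functor is bijective on objects and on isomorphisms, so its nerve is an isofibration. Two solutions of a lifting problem against an acyclic cofibration $A\to B$ are functors $\h B\to E$ which agree on objects, on isomorphisms, and on the image of $\h A$. They are equal because $\h A\to\h B$ is an equivalence. Thus $f^*W$ is good.

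Theorem~\ref{thm:E}, applied to the adjunction $f_!\dashv f^*$ of ordinary categories, now shows that every $f_!$-local presheaf is good. Let $V$ be the presheaf which is a point on $C^0$ and empty elsewhere. The hypothesis says that $V$ is $f_!$-local, and $C_V=C^0$.
\end{proof}

For the other direction, choose inner anodyne maps $C\to\cC$ and $D\to\cD$ to $\infty$-categories, and extend $f$ to a functor $\cC\to\cD$.

\begin{proposition}\label{prop:no}
Suppose that there is a sequence $b_0\to b_1\to\cdots$ of squares in $\cC$, each of which becomes solvable in $\cD$, such that every arrow $b_k$ has its source in $C^0$ and its target outside $C^0$. Then $p$ is not a categorical fibration.
\end{proposition}

\begin{proof}
Let $M\to N$ be the colimit of the $b_k$ in presheaves of spaces on $\cC$. Then $M$ is supported on $C^0$ and $N$ is not. Left Kan extension to $\cD$ preserves colimits and commutes with the Yoneda embeddings, so it inverts $M\to N$ by Lemma~\ref{lem:sequence}. By straightening (Section 2.2.1 of \cite{HTT}), we may represent $M\to N$ by a monomorphism of right fibrations over $C$ which is a contravariant equivalence over $D$. Then $K(M)\to K(N)$ is an acyclic cofibration. The image of $K(M)$ in $K(C)$ lies in $K(C^0)$, and that of $K(N)$ does not. This is a lifting problem for $p$ with no solution.
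\end{proof}

Here is a first family of examples. Let $I$ be a linearly ordered set. Let $C$ be the nerve of $I\times[1]$ with the product order, and let $D$ be the nerve of the same set with the lexicographic order. Writing $y_s=(s,0)$ and $z_s=(s,1)$, we have $y_s<z_s<y_{s'}$ in $D$ whenever $s<s'$. Let $f$ be the inclusion, let $C^0=I\times\{0\}$, and write $p_I$ for the resulting map.

\begin{corollary}\label{cor:orders}
The map $p_I$ is a categorical fibration if and only if $I$ contains no infinite strictly increasing sequence.
\end{corollary}

\begin{proof}
If $s_0<s_1<\cdots$, apply Proposition~\ref{prop:no} to the arrows $y_{s_k}\to z_{s_k}$. Suppose that there is no such sequence. Let $M\to N$ be a map of presheaves of sets such that $M$ is supported on $C^0$ and $N$ is not. There is a greatest $s$ with $N(z_s)\neq\emptyset$. For $s'>s$, the elements $z_s$ and $y_{s'}$ are incomparable in $C$. Hence
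\[
(f_!N)(z_s)=N(z_s)\sqcup\operatorname*{colim}_{s'>s}N(y_{s'}).
\]
The image of $f_!M$ misses the first summand, so $f_!$ does not invert $M\to N$. Thus Proposition~\ref{prop:yes} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $I$ be the set of ordinals $\gamma\leq\alpha$ with the reverse of its usual order. Then $p_I$ is a categorical fibration by Corollary~\ref{cor:orders}. Consider the inclusions
\[
u_\gamma\colon A_\gamma=K(C_{/y_\gamma})\to B_\gamma=K(C_{/z_\gamma}),
\qquad
u'_\gamma\colon K(D_{/y_\gamma})\to K(D_{/z_\gamma}).
\]
The $u_\gamma$ decrease as the ordinal $\gamma$ increases, and $u_0=p_I$. Each inclusion $C_{/c}\to D_{/c}$ preserves final objects, and so is a contravariant equivalence over $D$. Hence both components of $u_\gamma\to u'_\gamma$ are acyclic cofibrations. Moreover $u_{\gamma+1}\to u'_\gamma$ has a diagonal filler in $\sSet$, because $C_{/z_{\gamma+1}}\subset D_{/y_\gamma}$.

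Any commutative square from $u_\gamma$ to an isofibration $Z\to Y$ extends to $u'_\gamma$: first extend the map to $Y$, and then lift. Its restriction to $u_{\gamma+1}$ therefore has a diagonal filler. The same follows for squares from $u_\gamma$ to a pullback of an isofibration.

Let $q\colon W_\alpha\to W_0$ be the composite of an isofibration tower (a shorter tower can be padded with identities). Consider a square $u_0\to q$ with components $a\colon A_0\to W_\alpha$ and $b_0\colon B_0\to W_0$. We construct maps $b_\gamma\colon B_\gamma\to W_\gamma$ which agree on $A_\gamma$ with the projection of $a$, and which lift $b_\beta|B_\gamma$ for all ordinals $\beta<\gamma$. At a successor we use the previous paragraph, and at a limit we use the universal property of $W_\gamma$. The map $b_\alpha$ is then a diagonal filler for $u_\alpha\to u_0\to q$.

If $p_I$ were a retract of $q$, the square $u_\alpha\to u_0=p_I$ would have a diagonal filler. But the edge $z_\alpha\to\infty$ of $B_\alpha$ does not lie in $K(C^0)$.
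\end{proof}

\section{Recognition of categorical fibrations}\label{sec:recognition}

We start with the upper bounds in Theorems~\ref{thm:C} and~\ref{thm:D}. A countable simplicial set is coded by taking its simplices to be natural numbers and recording the simplicial operators. Maps and squares are coded similarly. We need the following standard facts.

\begin{lemma}\label{lem:countable}
For a map of countable simplicial sets, being a categorical equivalence is an arithmetical condition on its code. A map of simplicial sets is a categorical fibration if it lifts against all acyclic cofibrations between countable simplicial sets.
\end{lemma}

\begin{proof}
Let $QB$ be obtained from $B$ by adjoining a filler for every inner horn and repeating $\omega$ times. For $u\colon A\to B$, let $P(u)=QA\times_{QB}\mathrm{Iso}(QB)$, where $\mathrm{Iso}(QB)\subset\Fun(\Delta^1,QB)$ is the full subcategory of equivalences and the pullback uses the source map. The target map $P(u)\to QB$ is an isofibration equivalent to $Qu$. So $u$ is a categorical equivalence if and only if $P(u)\to QB$ is a trivial Kan fibration. The simplices of $P(u)$ and $QB$ are given by finite expressions in simplices of $A$ and $B$. This proves the first statement, and shows that both constructions preserve countability and filtered colimits.

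Let $u\colon A\subset B$ be an acyclic cofibration. For a countable $B'\subset B$, let $u'$ be the inclusion $A\cap B'\subset B'$. There are countably many lifting problems of boundary inclusions against $P(u')\to QB'$, and all of them acquire solutions after a countable enlargement of $B'$. Repeating $\omega$ times, we see that every simplex of $B$ lies in a countable $B'$ for which $u'$ is an acyclic cofibration. Then $A\subset A\cup B'$ is a pushout of $u'$, and $A\cup B'\subset B$ is again an acyclic cofibration. Continuing transfinitely, we write $u$ as a composite of pushouts of acyclic cofibrations between countable simplicial sets.
\end{proof}

Consider a lifting problem of a countable acyclic cofibration $A\subset B$ against $p\colon X\to S$. Let $B(n)$ be generated by $A$ and the first $n$ simplices of $B$. If $X$ is finite, there are only finitely many lifts on each $B(n)$. By K\"onig's lemma the problem is then solvable if and only if it is solvable on every $B(n)$, which is an arithmetical condition. By Lemma~\ref{lem:countable}, the set in Theorem~\ref{thm:C} is therefore $\Pi^1_1$. For countable $X$ we replace compactness by uniqueness.

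\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $p$ is an inner fibration between countable simplicial sets, and keep the notation above. Consider homotopies $\Delta^1\times B(n)\to X$ over $S$ and relative to $A$ which take every edge $\Delta^1\times\{b\}$ to an equivalence in a fiber of $p$. They generate an equivalence relation on the countable set of lifts on $B(n)$. The equivalence classes, for all $n$, form a tree under restriction. If we name each class by its least code, this tree is a Borel function of the lifting problem.

Lemma 2.4 of \cite{S1} states that, for $m\geq 1$, a map $(\Delta^1\times\partial\Delta^m)\cup(\{0\}\times\Delta^m)\to X$ lying over a composite $\Delta^1\times\Delta^m\to\Delta^m\to S$ extends over $\Delta^1\times\Delta^m$, provided that it takes $\Delta^1\times\{0\}$ to an equivalence in a fiber. Apply this lemma and its dual one simplex at a time, with constant homotopies at new vertices. We find that a lift on $B(n)$ which is equivalent to the restriction of a lift $\ell$ on $B(n+1)$ extends to a lift equivalent to $\ell$. Hence every infinite branch of the tree comes from a lift on $B$.

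If $p$ is a categorical fibration, then $X^B\to X^A\times_{S^A}S^B$ is a trivial Kan fibration. So a lift on $B$ exists, and any two are related by a homotopy of the above kind. It follows that $p$ is a categorical fibration if and only if it is an inner fibration and, for every lifting problem against a countable acyclic cofibration, the tree has exactly one infinite branch. By Lusin's unicity theorem (Theorem 18.11 of \cite{Ke}), the trees on $\NN$ with exactly one infinite branch form a coanalytic set. Coanalytic sets are closed under universal quantification over a standard Borel space. So the categorical fibrations form a coanalytic set.

The well-orderings of $\NN$ form a complete coanalytic set \cite{Ke}. By Corollary~\ref{cor:orders}, the Borel map $I\mapsto p_{I^{\mathrm{op}}}$ reduces this set to the set of categorical fibrations.
\end{proof}

It remains to encode well-foundedness in a finite map. The encoding passes through a variant of Post's correspondence problem. Using recurrence to reach this level of complexity is an idea of Harel \cite{Har}, and Finkel \cite{Fi} applied it to the infinite correspondence problem. We prove the variant that we need.

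A {\em system} consists of a finite alphabet $\Sigma$ and a finite directed graph $G$ whose edges $e$ carry three labels: words $r(e)$ and $w(e)$ of length at most one, and a number $t(e)\in\{0,1\}$. We say that $e$ {\em reads} $r(e)$ and {\em writes} $w(e)$, and that $e$ is {\em marked} if $t(e)=1$. Marked edges are required to read and write non-empty words. The labels extend to paths by concatenation and addition.
\begin{itemize}
\item A {\em weak solution} is an infinite path $\pi$, with infinitely many marked edges, such that the infinite words $r(\pi)$ and $w(\pi)$ become equal after deleting a finite prefix from each.
\item A {\em strong solution} is an infinite path $g_1g_2\cdots$, divided into finite paths with $t(g_k)\geq1$, together with finite words $s_k$ and $s'_k$ such that
\[
r(g_k)=s_{k-1}s'_k,\qquad w(g_k)=s'_ks_k\qquad(k\geq1).
\]
\end{itemize}

\begin{lemma}\label{lem:machine}
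From a decision procedure for a tree $T\subset\NN^{<\omega}$ one can compute a system which has a strong solution if $T$ has an infinite branch, and has no weak solution otherwise.
\end{lemma}

\begin{proof}
Build a non-deterministic Turing machine with a distinguished state $q_*$, which behaves as follows. Starting from $q_*$, it reads the length $n$ of the block of $1$'s beginning at the head, and places end markers around that block. Whenever it needs more space it moves a marker and overwrites the new cell, so the remaining contents of the tape are irrelevant. It guesses a number $n'$ and checks that $n$ and $n'$ code a node of $T$ and one of its children. If the check fails it halts. Otherwise it writes $n'$ in unary followed by a blank, moves to the start of this block and enters $q_*$. It enters $q_*$ at no other time.

In any run, starting from any configuration, consecutive visits to $q_*$ thus pass from a node of $T$ to a child. So some run visits $q_*$ infinitely often if and only if $T$ has an infinite branch. No backward sequence of steps $\cdots\vdash x_2\vdash x_1\vdash x_0$ visits $q_*$ infinitely often, because a node has only finitely many ancestors.

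Write configurations as finite words, with the state inserted at the position of the head, adding a blank whenever the head would leave the word. A step $x\vdash x'$ changes a bounded part of the word and copies the rest. So there is a finite labelled graph, with initial and final vertices, whose paths from an initial to a final vertex read $x$ and write $x'$ exactly for the steps $x\vdash x'$ which start in state $q_*$. There is a second such graph for all other steps. Let $G$ be their disjoint union together with a new vertex $o$. Add edges with empty labels from $o$ to the initial vertices, and edges from the final vertices to $o$ which read and write a new letter $\#$. Mark those of the latter edges which come from the first graph. A {\em pass} is a path from $o$ to its first return to $o$. It reads $x\#$ and writes $x'\#$ for some step $x\vdash x'$.

Suppose that $x_0\vdash x_1\vdash\cdots$ visits $q_*$ infinitely often. Group the corresponding passes into paths $g_k$, each containing a marked edge. Then $g_k$ reads $x_a\#\cdots x_{b-1}\#$ and writes $x_{a+1}\#\cdots x_b\#$ for some $a<b$. This is a strong solution, with $s_{k-1}=x_a\#$ and $s_k=x_b\#$.

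Conversely, a tail of any weak solution is a sequence of passes. It reads $x_1\#x_2\#\cdots$ and writes $x'_1\#x'_2\#\cdots$, where $x_k\vdash x'_k$ and infinitely many $x_k$ are in state $q_*$. There is an integer $c$ such that $x'_k=x_{k+c}$ for all large $k$. If $c<0$, some residue class modulo $c$ gives a backward sequence which visits $q_*$ infinitely often, and this is impossible. If $c>0$, some residue class gives a run which visits $q_*$ infinitely often. If $c=0$, we obtain such a run by repeating a single step. So $T$ has an infinite branch.
\end{proof}

We now associate a map $f\colon C\to D$ and a sieve $C^0$ to a system. Regard $G$ as a $1$-dimensional simplicial set. Let $O_\Sigma$ be the graph with one vertex and with one edge for each letter, so that $r$ and $w$ are simplicial maps $G\to O_\Sigma$. Put $H=G\times O_\Sigma$ and
\[
C=(G\times\Delta^{\{0,1\}})\cup H\cup(G\times\Delta^{\{1,2\}}).
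\]
Here the end $G\times\{1\}$ of the first cylinder is attached to $H$ by $(\id,r)$, and that of the second by $(\id,w)$. There is an evident map $\rho\colon C\to\Lambda^2_1$. Let $C^0$ be its fiber over $0$.

Let $N_2$ be the simplicial subset of the nerve of the monoid $\NN$ consisting of the simplices $(n_1,\ldots,n_k)$ with sum at most $2$. Let $\mathrm{Ret}=\Delta^2/\Delta^{\{0,2\}}$. Define
\[
f=(f_1,f_2,f_3,f_4)\colon C\to D'=G\times O_\Sigma\times N_2\times\mathrm{Ret}
\]
as follows. The map $(f_1,f_2)$ collapses the two cylinders onto $H$. The map $f_3$ is the sum $tf_1+\delta\rho$, where $\delta$ sends the edges $01$ and $12$ to $0$ and $1$ respectively. The map $f_4$ is the composite of $\rho$ with $\Lambda^2_1\subset\Delta^2\to\mathrm{Ret}$. Since $C$ has dimension at most $2$, the map $f$ lands in $D=\sk_3D'$. We obtain an inclusion $p\colon K(C^0)\to K(C)$ of finite simplicial sets of dimension at most $3$, computable from the system.

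From now on we write composition from left to right. Write $G^*$ for the path category of $G$ and $\Sigma^*$ for the free monoid on $\Sigma$, so that $\h H=G^*\times\Sigma^*$. Each vertex $q$ of $G$ gives vertices $y_q$, $m_q$, $z_q$ of $C$ over $0$, $1$, $2$, and edges $i_q\colon y_q\to m_q$ and $j_q\colon m_q\to z_q$. Each path $g\colon q\to q'$ gives morphisms $y_g\colon y_q\to y_{q'}$ and $z_g\colon z_q\to z_{q'}$. These morphisms, together with $\h H$, generate $\h C$, and they satisfy
\begin{equation}\label{eq:relations}
y_g\,i_{q'}=i_q\,(g,r(g)),\qquad j_q\,z_g=(g,w(g))\,j_{q'}.
\end{equation}
The functor $F=(f_1,f_2,f_3)\colon\h C\to G^*\times\Sigma^*\times\NN$ satisfies
\[
F(y_g)=(g,r(g),t(g)),\quad F(z_g)=(g,w(g),t(g)),\quad F(i_q)=\id,\quad F(j_q)=(\id,\id,1).
\]

\begin{lemma}\label{lem:strong}
If the system has a strong solution, then $p$ is not a categorical fibration.
\end{lemma}

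\begin{proof}
Let $g_k$ run from $q_{k-1}$ to $q_k$, and put $b_k=i_{q_k}\,(\id,s_k)\,j_{q_k}$. Since $s_{k-1}w(g_k)=r(g_k)s_k$, the relations \eqref{eq:relations} give $b_{k-1}z_{g_k}=y_{g_k}b_k$ in $\h C$. Choose squares $b_{k-1}\to b_k$ in $\cC$ which lift these equations. By Proposition~\ref{prop:no}, it suffices to show that they become solvable in $\cD$.

We first check this in the $\infty$-category generated by $D'$, where we may work one factor at a time. The factors $G$, $O_\Sigma$ and $N_2$ generate the ordinary categories $G^*$, $\Sigma^*$ and $\NN$. Indeed the first two are graphs, and the third is obtained from a graph by filling one inner horn. In these factors a diagonal filler is given by $(g_k,s'_k,t(g_k)-1)$. In the factor $\mathrm{Ret}$ the arrows $b_k$ become invertible, so the squares are solvable there too.

Solvability of a square from $A\to B$ to $Y\to Z$ asks whether a given component of the homotopy pullback $\Map(A,Y)\times_{\Map(A,Z)}\Map(B,Z)$ is hit by $\Map(B,Y)$. This depends only on the fundamental groupoids of the mapping spaces. Attaching an $n$-simplex to a simplicial set attaches cells of dimension at least $n-1$ to the mapping spaces of its rigidification $\mathfrak{C}[-]$. So $D\subset D'$ induces equivalences on these fundamental groupoids, and the squares are solvable in $\cD$.
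\end{proof}

\begin{lemma}\label{lem:weak}
If the system has no weak solution, then $p$ is a categorical fibration.
\end{lemma}

\begin{proof}
Let $M\to N$ be a map of presheaves of sets on $\h C$ which is inverted by $f_!$. Suppose that $M$ is supported on $C^0$ and that $N$ is not. By Proposition~\ref{prop:yes}, it is enough to produce a weak solution. Note that $F_!$ and $(f_4)_!$ also invert $M\to N$.

For a functor $\Phi$ out of $\h C$, the elements of $(\Phi_!N)(d)$ are classes of pairs $(\phi,n)$ with $n\in N(c)$ and $\phi\colon d\to\Phi(c)$. The equivalence relation is generated by the {\em moves}
\[
(\phi\,\Phi(a),n)\sim(\phi,a^*n),
\]
where $a$ ranges over generators of $\h C$. As generators we take the $i_q$ and $j_q$, the morphisms of $\h H$, and the $y_e$ and $z_e$ for edges $e$ of $G$.

We show first that some $N(z_q)$ is non-empty. Suppose not. Then some $N(m_q)$ is non-empty. Let $m\in\mathrm{Ret}$ be the image of the vertex $1$. In $\h(\mathrm{Ret})$ the identity of $m$ does not factor through the other vertex, as one sees from a retraction of a two-point set onto a point. So no $i_q$-move applies to a pair $(\id_m,n)$ with $n\in N(m_q)$. No $j_q$-move applies either, because $N(z_q)$ is empty. Hence these pairs are equivalent only to one another, and their classes are not in the image of $(f_4)_!M$. This is a contradiction.

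We now work with $F$. Regard a $z_e$-move as a reduction from $(\phi F(z_e),n)$ to $(\phi,z_e^*n)$. At most one reduction applies to a given pair, since the path in the first coordinate determines $e$ and the category $G^*\times\Sigma^*\times\NN$ is cancellative. Each reduction shortens that path. It follows that the pairs joined by such moves to an irreducible pair $(\phi,n)$ are exactly the pairs
\begin{equation}\label{eq:normal}
(\phi F(z_g),n')\quad\text{with}\quad z_g^*n'=n.
\end{equation}
The same holds with $y$ in place of $z$.

Let $n\in N(z_q)$. The pair $(\id,n)$ is irreducible, and it is equivalent to a pair coming from $M$. A chain of moves can leave the vertices over $2$ only by a $j$-move, and this requires the third coordinate to be positive. By \eqref{eq:normal} we conclude that $n=z_g^*n'$ for some $n'$ and some path $g$ with $t(g)\geq1$. Iterating, we obtain an infinite path $\pi$ with infinitely many marked edges, initial segments $\pi_k$ of increasing length, and elements $n_k$ with $z_{\pi_k}^*n_k=n$.

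Choose pairs $(\phi,x)$ and $(\phi_k,x_k)$ in $F_!M$ which map to the classes of $(\id,n)$ and $(\id,n_k)$, with $(\phi,x)$ irreducible. Since $F_!M\to F_!N$ is injective, $(F(z_{\pi_k})\phi_k,x_k)$ is equivalent to $(\phi,x)$. Only $y_e$-moves occur in $F_!M$. So the analogue of \eqref{eq:normal} gives paths $h_k$ such that
\[
F(z_{\pi_k})\,\phi_k=\phi\,F(y_{h_k}).
\]
Let $g$ and $s$ be the first two coordinates of $\phi$. The first coordinate of this equation shows that, for large $k$, we have $\pi_k=g\pi'_k$ with $\pi'_k$ a prefix of $h_k$. Write $\pi=g\pi'$. The second coordinate shows that $w(\pi_k)$ and $s\,r(\pi'_k)$ are both prefixes of $s\,r(h_k)$. Their lengths tend to infinity, so $w(\pi)=s\,r(\pi')$. Thus $\pi$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We saw after Lemma~\ref{lem:countable} that the set is $\Pi^1_1$, and the additional conditions in the theorem are arithmetical. Let $P\subset\NN$ be any $\Pi^1_1$ set. By Kleene's normal form (see Chapter 16 of \cite{Ro}) there is a uniformly decidable sequence of trees $T_e\subset\NN^{<\omega}$ such that $e\in P$ if and only if $T_e$ has no infinite branch. Lemma~\ref{lem:machine} and the construction following it compute from $e$ an inclusion $p_e$ of finite simplicial sets of dimension at most $3$. As noted in Section~\ref{sec:structure}, it is bijective on vertices and satisfies the criterion of Theorem~\ref{thm:joyal}. By Lemmas~\ref{lem:strong} and~\ref{lem:weak}, $p_e$ is a categorical fibration if and only if $e\in P$.
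\end{proof}

\end{document}
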